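\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Mean curvature positivity and very free discs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\noindent{\bf Abstract.} In this paper, we give a geometric characterization of mean curvature positivity that is valid on every compact complex manifold. A holomorphic vector bundle $E$ is mean curvature positive if and only if it is very free along holomorphic discs, and also if and only if $S^2E$ is RC-positive. For the tangent bundle this yields a substitute for rational connectedness without any K\"ahler hypothesis. We show that it passes to meromorphic images, satisfies a Graber--Harris--Starr type theorem, and holds for Kato manifolds of all dimensions and for all manifolds dominated by a meromorphic map of subquadratic growth.

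\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 32Q10, 32U05, 53C07, 14M22

\noindent{\bf Keywords and phrases.} Mean curvature, RC-positivity, holomorphic disc, rational connectedness, non-K\"ahler manifold

\section{Introduction}

For a projective manifold, three conditions of different natures coincide: two general points lie on a rational curve, the tangent bundle is ample along some rational curve (\cite{KMM}), and the tangent bundle has a metric of positive mean curvature (\cite{Ya0,LZZ}). They no longer coincide when the K\"ahler condition is dropped. For instance, the standard Hopf surface has such a metric but contains no rational curve. The purpose of this paper is to find out what mean curvature positivity means geometrically for an arbitrary bundle over an arbitrary compact complex manifold. The answer is the second condition above, with holomorphic discs in place of rational curves.

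All manifolds are connected and have positive dimension. We write $T_M$ for the holomorphic tangent bundle and $F_H$ for the Chern curvature of a Hermitian metric $H$.

\begin{defn}[\cite{LZZ,Ya0}]
Let $E$ be a holomorphic vector bundle over a compact complex manifold $M$.
\begin{enumerate}
\item $E$ is \emph{mean curvature positive} if $\sqrt{-1}\Lambda_\omega F_H>0$ for some Hermitian metrics $\omega$ on $M$ and $H$ on $E$. When this holds for $E=T_M$, we apply the same term to $M$.
\item $E$ is \emph{RC-positive} if it has a Hermitian metric $H$ such that for each $x\in M$ and each nonzero $v\in E_x$, some $X\in T_{M,x}$ satisfies $\langle F_H(X,\bar X)v,v\rangle_H>0$.
\end{enumerate}
\end{defn}

Let $n=\dim M$, and let $\omega$ be a Gauduchon metric, that is, $\partial\bar\partial\omega^{n-1}=0$. Put
\begin{equation}
\mu_L(E,\omega)=\inf_{\Q}\ \frac1{\rank\Q}\int_M c_1^{BC}(\det\Q)\wedge\frac{\omega^{n-1}}{(n-1)!},
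\end{equation}
where $\Q$ runs over the nonzero torsion-free quotient sheaves of $E$. This number is finite (\cite{Bru}). Li, Zhang and Zhang proved (\cite[Theorem 1.4]{LZZ}) that
\begin{equation}\label{slope}
E\text{ is mean curvature positive}\iff \mu_L(E,\omega)>0\text{ for some Gauduchon }\omega .
\end{equation}
They deduced that a compact K\"ahler manifold is mean curvature positive exactly when it is projective and rationally connected (\cite[Theorem 1.7]{LZZ}). That deduction rests on the criterion of Campana, Demailly and Peternell \cite{CDP} and on movable curves, so it is tied to the projective category.

Let $\Delta$ be the unit disc. A map defined on $\bar\Delta$ is called holomorphic if it is holomorphic in a neighbourhood of $\bar\Delta$.

\begin{defn}
Fix a Hermitian metric on $E$, and let $x\in M$ and $\eps>0$. An \emph{$\eps$-disc for $E$ at $x$} consists of a holomorphic map $f:\bar\Delta\to M$ with $f(0)=x$ and a holomorphic family of linear maps $s(z):E_x\to E_{f(z)}$, $z\in\bar\Delta$, such that
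\begin{equation}
s(0)=\Id\qquad\text{and}\qquad \|s(z)\|\le\eps\quad\text{for }|z|=1 .
\end{equation}
We say that $E$ is \emph{very free at $x$} if there is an $\eps$-disc at $x$ for every $\eps>0$.
\end{defn}

Since $M$ is compact, the last condition does not depend on the metric. To explain the name, let $g:\mathbb P^1\to M$ be a rational curve with $g^*E$ ample. The sections of $g^*E$ that vanish at $\infty$ generate the fibre at $0$. Hence the maps $z\mapsto g(Rz)$, $R\to\infty$, show that $E$ is very free at $g(0)$.

Our main result is the following.

\begin{thm}\label{main}
Let $E$ be a holomorphic vector bundle of rank $r\ge1$ over a compact complex manifold $M$. Let $W$ be any one of the bundles
\begin{equation}\label{list}
E^{\oplus k}\ \ (k\ge r),\qquad S^kE\ \ (k\ge2),\qquad E^{\otimes k}\ \ (k\ge2).
\end{equation}
Then the following conditions are equivalent.
\begin{enumerate}
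\item $E$ is mean curvature positive.
\item $E$ is very free at every point of $M$.
\item The set of points at which $E$ is very free is not locally pluripolar.
\item For some Hermitian metric on $E$, every point of $M$ has an $\eps$-disc with $\eps<1$.
\item $W$ is RC-positive.
\item Every plurisubharmonic function on the total space of $W$ is constant.
\end{enumerate}
\end{thm}

For line bundles, the equivalence of (1), (5) and (6) is essentially due to Yang \cite[Theorem 4.1]{Ya2}, who used Lamari's duality \cite{Lam}. In higher rank the difficulty is that \eqref{slope} asks for one Gauduchon metric that works for all quotient sheaves at once. We show that when there is no such metric, the obstructions coming from different quotients combine into a single plurisubharmonic function on $W$. The discs then come from the Poletsky--Rosay theorem \cite{Po,Ro}.

Yang asked whether RC-positivity of $T_M$ characterizes rational connectedness (\cite[Problem 4.15]{Ya1}). Qing, Sun and Zhou \cite{QSZ} and Chou and Wu \cite{ChW} showed that it does not, with K3 surfaces as counterexamples. In particular, $W=E$ cannot be allowed in Theorem \ref{main}. Together with \cite[Theorem 1.7]{LZZ}, our theorem shows that passing to the symmetric square corrects the statement.

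\begin{cor}\label{kahler}
A compact K\"ahler manifold $M$ is projective and rationally connected if and only if $T_M$ is very free at every point, and also if and only if $S^2T_M$ is RC-positive.
\end{cor}

Rational connectedness is inherited by rational images. By Graber, Harris and Starr \cite{GHS}, it is also inherited by the total space of a fibration from its base and general fibre. Both facts have counterparts for all compact complex manifolds.

\begin{thm}\label{perm}
Let $M$ and $N$ be compact complex manifolds.
\begin{enumerate}
\item If $N$ is mean curvature positive and there is a dominant meromorphic map $N\dashrightarrow M$, then $M$ is mean curvature positive. In particular, mean curvature positivity is a bimeromorphic invariant.
\item Let $f:M\to N$ be a surjective holomorphic map with connected fibres, with $\dim M>\dim N$. Assume that $f$ has local holomorphic sections outside an analytic subset of $N$ of codimension at least two. If $N$ and the fibre over one regular value are mean curvature positive, then so is $M$.
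\end{enumerate}
\end{thm}

The hypothesis on local sections cannot be omitted (Remark \ref{multiple}). A result close to (1) is in \cite{QSZ}, where the related condition of uniform RC-positivity is shown to survive blow-ups along smooth centres.

We turn to applications. Fix a Hermitian metric $\omega$ on $M$. The characteristic function of a meromorphic map $h:\C^m\dashrightarrow M$ is
\begin{equation}
T_h(R)=\int_1^R\frac{dt}{t^{2m-1}}\int_{|z|<t}h^*\omega\wedge(\ddb|z|^2)^{m-1}.
\end{equation}
Noguchi and Winkelmann \cite{NW} studied nondegenerate maps of order less than two. They proved a vanishing theorem for holomorphic tensors on the target, and found such a map to a Hopf surface. Campana and Winkelmann \cite{CW} proved that a K\"ahler target is rationally connected. The next theorem extends their result to all compact targets. Complex tori show that the growth condition is sharp.

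\begin{thm}\label{growth}
Let $M$ be a compact complex manifold, and let $h:\C^m\dashrightarrow M$ be a meromorphic map of generic rank $\dim M$. If $\liminf_{R\to\infty}T_h(R)/R^2=0$, then $M$ is mean curvature positive.
\end{thm}

A \emph{Kato manifold} is a compact complex manifold of dimension $n\ge2$ containing a global spherical shell, that is, an embedded neighbourhood of $S^{2n-1}\subset\C^n$ with connected complement (\cite{Ka}). For $n=2$, the next theorem follows from the work of Qing, Sun and Zhou \cite{QSZ}.

\begin{thm}\label{kato}
Every Kato manifold, of any dimension, is mean curvature positive.
\end{thm}

Finally, on projective manifolds the vanishing theorem for negative mean curvature (\cite{KW}, \cite[Theorem 1.9]{LZZ}) has a converse. The case $E=T_M$ goes back to \cite{CDP}.

\begin{thm}\label{vanish}
A holomorphic vector bundle $E$ over a projective manifold $M$ is mean curvature positive if and only if, for every line bundle $A$ on $M$, one has $H^0(M,(E^*)^{\otimes m}\otimes A)=0$ for all sufficiently large $m$.
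\end{thm}

\begin{rem}
The discs in Theorem \ref{main} come with no bound on their area. So, unlike the discs used in the analytic constructions of rational curves in \cite{DGX,LSWZ}, they need not yield rational or entire curves in the limit. In particular, we do not settle whether every mean curvature positive manifold has vanishing Kobayashi pseudodistance.
\end{rem}

Section 2 constructs the plurisubharmonic function that obstructs positivity. Section 3 contains the proofs of Theorems \ref{main} and \ref{perm}. Theorems \ref{growth}, \ref{kato} and \ref{vanish} are proved in Section 4.

\section{The existence of plurisubharmonic gauges}

We abbreviate plurisubharmonic to psh.

\begin{defn}
Let $W$ be a holomorphic vector bundle over a complex manifold, not necessarily compact. A \emph{gauge} on $W$ is a psh function $u\not\equiv-\infty$ on the total space of $W$ such that
\begin{equation}\label{hom}
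u(tv)=u(v)+\log|t|\qquad(t\in\C^*,\ v\in W).
\end{equation}
\end{defn}

A gauge equals $-\infty$ on the zero section, so it is not constant. Over a compact base, $u(v)-\log|v|$ is an upper semicontinuous function on the bundle $\mathbf P(W)$ of lines in $W$, and therefore attains its maximum.

The aim of this section is the following result.

\begin{prop}\label{gauge}
Let $M$ be compact, and suppose that $E$ is not mean curvature positive. Then each bundle $W$ in \eqref{list} carries a gauge.
\end{prop}

The proof has three steps. A minimax argument first gives a convex combination of determinants of quotients of $E$ whose dual is almost pseudoeffective. Invariant polynomials then turn this combination into an almost psh function on $W$. Finally we pass to a limit.

Fix a Hermitian metric $\omega_0$ on $M$. Let $\mathcal G$ be the convex set of smooth, strictly positive, $\partial\bar\partial$-closed $(n-1,n-1)$-forms $\Omega$ with $\int_M\omega_0\wedge\Omega=1$. It is nonempty by \cite{Ga}. If $n\ge2$, every $\Omega\in\mathcal G$ equals $\omega^{n-1}$ for a Gauduchon metric $\omega$ (\cite[pp.~279--280]{Mi}). If $n=1$, then $\mathcal G$ consists of one positive constant. We use Lamari's lemma, which for $n=1$ follows from the solvability of the Poisson equation.

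\begin{lem}[{\cite[Lemme 3.3]{Lam}}]\label{lamari}
Let $\theta$ be a smooth real $(1,1)$-form on $M$, not necessarily closed. If $\int_M\theta\wedge\Omega\ge0$ for all $\Omega\in\mathcal G$, then there is a quasi-psh function $\psi\not\equiv-\infty$ with $\theta+\ddb\psi\ge0$ in the sense of currents.
\end{lem}

For each nonzero torsion-free quotient $\Q$ of $E$, choose a Hermitian metric $h_\Q$ on the line bundle $\det\Q$, and set
\begin{equation}
\theta_\Q=\frac{\sqrt{-1}F_{h_\Q}}{\rank\Q}.
\end{equation}

\begin{lem}\label{minimax}
Suppose that $E$ is not mean curvature positive, and let $\eps>0$. Then there are nonzero torsion-free quotients $\Q_1,\dots,\Q_l$ of $E$, positive numbers $a_i$ with $\sum a_i=1$, and a quasi-psh function $\psi\not\equiv-\infty$ such that
\begin{equation}\label{almost}
\ddb\psi\ \ge\ \sum_{i=1}^l a_i\theta_{\Q_i}-\eps\omega_0 .
\end{equation}
\end{lem}

\begin{proof}
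Each $\Omega\in\mathcal G$ defines a linear functional $\theta\mapsto\int_M\theta\wedge\Omega$ on the finite dimensional space $H^{1,1}_{BC}(M,\R)$. Let $K$ be the set of these functionals. It is convex. It is also bounded, because every smooth real $(1,1)$-form lies between two multiples of $\omega_0$. By \eqref{slope} and the finiteness of $\mu_L$,
\begin{equation}\label{inf}
-\infty<\inf_\Q\gamma(\theta_\Q)\le0\qquad\text{for all }\gamma\in K .
\end{equation}

We claim that the second inequality holds on the closure $\bar K$. Fix $\gamma_0$ in the relative interior of $K$, and choose $C>0$ with $\gamma_0(\theta_\Q)\ge-C$ for all $\Q$. For $\gamma\in\bar K$ and $0<t<1$, the point $(1-t)\gamma+t\gamma_0$ lies in $K$. So \eqref{inf} gives
\[
(1-t)\inf_\Q\gamma(\theta_\Q)\le tC .
\]
Letting $t\to0$ proves the claim.

The open sets $\{\gamma:\gamma(\theta_\Q)<\eps\}$ therefore cover the compact set $\bar K$. Choose a finite subcover, given by $\Q_1,\dots,\Q_l$, and let $\Sigma\subset\R^l$ be the standard simplex. Von Neumann's minimax theorem yields
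\[
\min_{a\in\Sigma}\max_{\gamma\in\bar K}\sum_i a_i\gamma(\theta_{\Q_i})
=\max_{\gamma\in\bar K}\min_{a\in\Sigma}\sum_i a_i\gamma(\theta_{\Q_i})\le\eps .
\]
For a minimizing $a$, the form $\eps\omega_0-\sum a_i\theta_{\Q_i}$ pairs nonnegatively with every $\Omega\in\mathcal G$. Discard the indices with $a_i=0$ and apply Lemma \ref{lamari}.
\end{proof}

Let $W$ be one of the bundles \eqref{list}, with projection $p:W\to M$. Put $w=1$ if $W=E^{\oplus k}$, and $w=k$ in the other two cases. The use of discriminants in the next lemma extends an argument of Chou and Wu \cite{ChW} for K3 surfaces.

\begin{lem}\label{invariant}
For every nonzero torsion-free quotient $\Q$ of $E$, there is a quasi-psh function $u_\Q\not\equiv-\infty$ on $W$ that satisfies \eqref{hom} and
\begin{equation}
\ddb u_\Q\ge-\frac w2\,p^*\theta_\Q .
\end{equation}
\end{lem}

\begin{proof}
Let $q=\rank\Q$. Write $W(V)$ for $V^{\oplus k}$, $S^kV$ or $V^{\otimes k}$, according to the choice of $W$. There is a nonzero homogeneous $SL_q(\C)$-invariant polynomial $P$ of some degree $d>0$ on $W(\C^q)$:
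\begin{itemize}
\item on $(\C^q)^{\oplus k}$, take the determinant of the first $q$ vectors, noting that $q\le r\le k$;
\item on $S^k\C^q$ with $k\ge2$, take the discriminant, which for $q=1$ is the only coefficient;
\item on $(\C^q)^{\otimes k}$, take the discriminant of the symmetrization.
\end{itemize}
Then $P(g\cdot v)=(\det g)^mP(v)$ for all $g\in GL_q(\C)$ and some integer $m$. Taking $g$ to be a scalar shows that $mq=wd$.

The sheaf $\Q$ is locally free outside an analytic set of codimension at least two. On the complement of that set, composing the surjection $W\to W(\Q)$ with $P$ gives a nonzero holomorphic section $P_\Q$ of $S^dW^*\otimes(\det\Q)^{\otimes m}$. It extends to $M$ by the Riemann extension theorem. Set
\[
u_\Q(v)=\frac1d\log|P_\Q(v)|_{h_\Q^{\otimes m}} .
\]
This function satisfies \eqref{hom}. By the Poincar\'e--Lelong formula,
\[
\ddb u_\Q\ge-\frac m{2d}\,p^*\sqrt{-1}F_{h_\Q}=-\frac w2\,p^*\theta_\Q .\qedhere
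\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
For $0<\eps<1$, take the data of Lemma \ref{minimax} and put
\[
u_\eps=\sum_i a_iu_{\Q_i}+\frac w2\,\psi\circ p .
\]
This function satisfies \eqref{hom}. By \eqref{almost} and Lemma \ref{invariant},
\begin{equation}\label{error}
\ddb u_\eps\ge-\frac{w\eps}2\,p^*\omega_0 .
\end{equation}

Fix a Hermitian metric on $W$. Then $\varphi_\eps=u_\eps-\log|\cdot|$ descends to the compact connected manifold $\mathbf P(W)$. By \eqref{error}, we have $\ddb\varphi_\eps\ge-\eta$ for a Hermitian metric $\eta$ on $\mathbf P(W)$ that does not depend on $\eps$. Add a constant to $u_\eps$ so that $\max\varphi_\eps=0$. By the compactness of normalized quasi-psh functions, $\varphi_{\eps_j}$ converges in $L^1$ to a quasi-psh function $\varphi\le0$ along some sequence $\eps_j\to0$.

The function $u=\varphi+\log|\cdot|$ satisfies \eqref{hom}, and by \eqref{error} it is psh outside the zero section. Since $u\le\log|\cdot|$, setting $u=-\infty$ on the zero section gives a gauge.
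\end{proof}

\begin{rem}
For general bundles, gauges cannot be replaced by pseudoeffective invertible subsheaves of $(E^*)^{\otimes m}$, as in the criterion of \cite{CDP}. Let $S=(\C^2\setminus\{0\})/\langle z\mapsto2z\rangle$. For $c\in\R$, let $L_c$ be the flat line bundle on $S$ with holonomy $2^c$. Its degree is a nonzero multiple of $c$. Restricting to general fibres of the two projections shows that $\mathcal L_c=L_c\boxtimes L_{-c}$ is pseudoeffective on $S\times S$ only for $c=0$. Now take $E=\mathcal L_1\oplus\mathcal L_{-\sqrt2}$. The two summands never both have positive degree, so $E$ is not mean curvature positive. However, for $m\ge1$ the bundle $(E^*)^{\otimes m}$ is a sum of bundles $\mathcal L_c$ with $c\ne0$, so it has no pseudoeffective invertible subsheaf.
\end{rem}

\section{Very free discs and rational connectedness}

We begin with a Liouville theorem. It is stated for affine bundles because they are needed for Theorem \ref{perm}.

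\begin{lem}\label{liouville}
Let $W$ be an RC-positive bundle over a compact complex manifold $M$, and let $A\to M$ be a holomorphic affine bundle modelled on $W$. Then every psh function on $A$ is constant, possibly $-\infty$.
\end{lem}

\begin{proof}
Let $H$ be an RC-positive metric on $W$, with Chern connection $\nabla$. By compactness there is $\kappa>0$ with the following property: for each $v\in W_x$, some $\omega_0$-unit vector $X\in T_{M,x}$ satisfies
\begin{equation}\label{kappa}
\langle F_H(X,\bar X)v,v\rangle\ge\kappa|v|^2 .
\end{equation}
Choose a smooth section $\sigma$ of $A$, and define the exhaustion function $\rho(a)=|a-\sigma(x)|^2$ for $a\in A_x$.

We claim that there is $R_0>0$ such that, whenever $\rho(a)>R_0$, some germ of holomorphic curve $c(t)$ in $A$ with $c(0)=a$ satisfies
\begin{equation}\label{germ}
\partial_t(\rho\circ c)(0)=0,\qquad\partial_t\partial_{\bar t}(\rho\circ c)(0)<0 .
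\end{equation}
Put $v=a-\sigma(x)$, assume $v\neq0$, and choose $X$ as in \eqref{kappa}. Let $x(t)$ be the line through $x$ with velocity $X$ in one of finitely many fixed, relatively compact charts that cover $M$. For a holomorphic lift $c(t)$ of $x(t)$ through $a$, set $v(t)=c(t)-\sigma(x(t))$.

The section $b=\nabla_{\bar t}v$ does not depend on the lift, since it is determined by $\bar\partial\sigma$. Both $b$ and $\nabla_tb$ are bounded at $t=0$, uniformly in $a$. On the other hand, $\nabla_tv(0)$ can be prescribed freely by the choice of lift. We take
\[
\nabla_tv(0)=-\frac{\langle v,b\rangle}{|v|^2}\,v .
\]
Then $\partial_t|v|^2=0$ and $|\nabla_tv|\le|b|$ at $t=0$. At the same point,
\begin{align*}
\partial_t\partial_{\bar t}|v|^2
&=-\langle F_H(X,\bar X)v,v\rangle+2\operatorname{Re}\langle\nabla_tb,v\rangle+|\nabla_tv|^2+|b|^2\\
&\le-\kappa|v|^2+C|v|+C .
\end{align*}
This proves the claim.

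Now let $u\not\equiv-\infty$ be psh on $A$. Choose a smooth function $\chi:[0,\infty)\to[0,\infty)$ with $\chi'>0$ that grows so fast that $1+\max(u,0)=o(\chi\circ\rho)$ at infinity. For $\delta>0$, the function $u-\delta\,\chi\circ\rho$ attains a finite maximum at some point $a$.

Suppose that $\rho(a)>R_0$. By \eqref{germ}, the means of $\chi\circ\rho\circ c$ over small circles about $0$ are strictly less than $\chi(\rho(a))$. By maximality, the corresponding means of $u\circ c$ are strictly less than $u(a)$. This contradicts subharmonicity. Hence $\rho(a)\le R_0$, and
\[
u\le\max_{\{\rho\le R_0\}}u+\delta\,\chi\circ\rho\qquad\text{on }A .
\]
Letting $\delta\to0$ shows that $u$ attains a global maximum on $A$. So $u$ is constant.
\end{proof}

The discs are supplied by the following theorem.

\begin{thm}[Poletsky \cite{Po}, Rosay \cite{Ro}]\label{poletsky}
Let $\phi$ be an upper semicontinuous function on a complex manifold $Y$. Then
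\[
\hat\phi(y)=\inf\Big\{\frac1{2\pi}\int_0^{2\pi}\phi\big(G(e^{\sqrt{-1}\vartheta})\big)\,d\vartheta\ :\ G:\bar\Delta\to Y\text{ holomorphic},\ G(0)=y\Big\}
\]
is psh on $Y$, or identically $-\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(5)$. Suppose that $\sqrt{-1}\Lambda_\omega F_H>0$. The eigenvalues of the mean curvature of the induced metric on $W$ are sums of eigenvalues of $\sqrt{-1}\Lambda_\omega F_H$, so they are positive. For $v\ne0$ in $W$, the Hermitian form $X\mapsto\langle F(X,\bar X)v,v\rangle$ thus has positive trace, and is positive on some $X$.

$(5)\Rightarrow(6)$ is Lemma \ref{liouville} with $A=W$, and $(6)\Rightarrow(1)$ follows from Proposition \ref{gauge}. So (1), (5) and (6) are equivalent for every choice of $W$.

$(1)\Rightarrow(2)$. Let $Y$ be the total space of $E^{\oplus r}=\Hom(\C^r,E)$, and let $\phi$ be the operator norm. Then $0\le\hat\phi\le\phi$. By Theorem \ref{poletsky} and (6), $\hat\phi$ is constant. It vanishes on the zero section, so $\hat\phi\equiv0$.

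Fix $x\in M$, an isometry $e:\C^r\to E_x$, and $\delta>0$. There is a holomorphic map $G:\bar\Delta\to Y$ with $G(0)=e$ such that the mean of $\|G\|$ over $\partial\Delta$ is less than $\delta$. Choose a holomorphic polynomial $g$ with
\[
\big|\operatorname{Re}g-\log(\|G\|+\delta)\big|<\log2\qquad\text{on }\partial\Delta .
\]
By the mean value property and the concavity of $\log$, we have $\operatorname{Re}g(0)\le\log(4\delta)$. Let $f$ be the projection of $G$ to $M$, and set
\[
s(z)=\exp\big(g(0)-g(z)\big)\,G(z)\circ e^{-1}.
\]
Then $s(0)=\Id$ and $\|s\|\le8\delta$ on $\partial\Delta$. Since $\delta$ is arbitrary, $E$ is very free at $x$.

Clearly (2) implies (3) and (4). It remains to show that both fail if (1) fails. In that case Proposition \ref{gauge} gives a gauge $u$ on $E^{\oplus r}$. Fix any Hermitian metric on $E$, give $E^{\oplus r}$ the direct sum metric, and normalize $u$ so that $\max(u-\log|\cdot|)=0$. Let $(f,s)$ be an $\eps$-disc at $x$, and let $v\in E_x^{\oplus r}$. The maximum principle for $z\mapsto u(s(z)v)$ gives
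\begin{equation}\label{drop}
u(v)\le\log|v|+\log\eps .
\end{equation}
Taking $v$ to be a maximum point of $u-\log|\cdot|$, we find $\eps\ge1$ for every $\eps$-disc at its base point. So (4) fails.

If $E$ is very free at $x$, then \eqref{drop} shows that $u=-\infty$ on the whole fibre over $x$. As $u$ is locally integrable, each point of $M$ has a connected neighbourhood with a holomorphic section $\sigma$ of $E^{\oplus r}$ such that $u\circ\sigma\not\equiv-\infty$. All very free points of this neighbourhood lie in $\{u\circ\sigma=-\infty\}$. So (3) fails.
\end{proof}

We now specialize to tangent bundles. By Proposition \ref{gauge} and Theorem \ref{main}, for compact $M$ and any $k\ge\dim M$,
\begin{equation}\label{criterion}
M\text{ is mean curvature positive}\iff T_M^{\oplus k}\text{ carries no gauge}.
\end{equation}
We use two standard facts. Psh functions that agree almost everywhere are equal. A psh function extends uniquely across an analytic set of codimension at least two (\cite{GR}). By uniqueness, the extension of a gauge across the fibres over such a set is again a gauge.

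\begin{lem}\label{pull}
Let $h:N\dashrightarrow M$ be a meromorphic map of generic rank $\dim M$, where $N$ need not be compact. If $u$ is a gauge on $T_M^{\oplus k}$, then $u\circ dh$ extends to a gauge $h^*u$ on $T_N^{\oplus k}$.
\end{lem}

\begin{proof}
Outside the indeterminacy set of $h$, the function $u\circ dh$ is psh and satisfies \eqref{hom}. It is not identically $-\infty$, because the image of $dh$ contains an open subset of $T_M^{\oplus k}$. The indeterminacy set has codimension at least two, so the function extends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
Part (1) follows from \eqref{criterion} and Lemma \ref{pull} with $k=\dim N$.

For part (2), let $n=\dim M$, and suppose that $u$ is a gauge on $T_M^{\oplus n}$. We shall show that it descends to $N$. Let $N^\circ$ be the set of regular values of $f$. Put $M^\circ=f^{-1}(N^\circ)$, and let $V=\ker df$ on $M^\circ$.

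\emph{Step 1.} We prove that
\begin{equation}\label{transl}
u(a+v)=u(a)\qquad(x\in M^\circ,\ a\in T_{M,x}^{\oplus n},\ v\in V_x^{\oplus n}).
\end{equation}
The two metrics that make the given fibre mean curvature positive extend to smooth metrics on $V$ near that fibre. By continuity, $M_y=f^{-1}(y)$ is mean curvature positive for all $y$ in a nonempty open set $U\subset N^\circ$. For $y\in U$ and $b\in T_{N,y}^{\oplus n}$, the set $(df)^{-1}(b)$ is an affine bundle over $M_y$ modelled on the RC-positive bundle $T_{M_y}^{\oplus n}$. So Lemma \ref{liouville} gives \eqref{transl} over $f^{-1}(U)$.

Let $Y$ be the total space of $T_M^{\oplus n}\oplus V^{\oplus n}$ over $M^\circ$, which is connected. On $Y\times\C$ consider the psh function
\[
\Psi(a,v,t)=u(ta+v).
\]
Over $f^{-1}(U)$ it equals $\log|t|+u(a)$. Hence its Lelong number is at least $1$ on a nonempty open subset of the irreducible divisor $Y\times\{0\}$. By Siu's theorems \cite{Siu}, the set where the Lelong number is at least $1$ is analytic, so it contains this divisor, and consequently $\ddb\Psi\ge\ddb\log|t|$. Thus $\Psi-\log|t|=u(a+v/t)$ is locally bounded above near $t=0$. The subharmonic function $\zeta\mapsto u(a+\zeta v)$ is therefore bounded above on $\C$, hence constant. This proves \eqref{transl}.

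\emph{Step 2.} Fix $y\in N^\circ$ and $b\in T_{N,y}^{\oplus n}$. By \eqref{transl}, evaluating $u$ on local holomorphic lifts of $b$ defines a psh function on the compact connected manifold $M_y$. It is a constant, possibly $-\infty$, which we call $u_N(b)$. Thus $u=u_N\circ df$ over $N^\circ$. In particular, $u_N$ is not identically $-\infty$ on any nonempty open set.

If $\sigma$ is a local holomorphic section of $f$, then $u\circ d\sigma$ is psh and agrees with $u_N$ over $N^\circ$. These functions glue to a gauge on $T_N^{\oplus n}$ outside an analytic set of codimension at least two, and hence on all of $T_N^{\oplus n}$. This contradicts \eqref{criterion} for $N$.
\end{proof}

\begin{rem}\label{multiple}
Let $S=(\C^2\setminus\{0\})/\langle z\mapsto2z\rangle$, and let $C$ be an elliptic curve with a nonzero holomorphic $1$-form $\alpha$. The involution $(-1,-1)$ acts freely on $S\times C$. The quotient $M$ fibres over $\mathbb P^1$ with general fibre $S$ and four double fibres. Both $S$ and $\mathbb P^1$ are mean curvature positive. However, $(v_1,v_2,v_3)\mapsto\log|\alpha(v_1)|$ is a gauge on $T_M^{\oplus3}$, so $M$ is not.
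\end{rem}

\section{Applications}

\subsection{Meromorphic maps of slow growth}

Once \eqref{criterion} is available, the sub-mean value argument of \cite{NW,CW} applies to any compact target.

\begin{proof}[Proof of Theorem \ref{growth}]
Let $n=\dim M$, and suppose that $u$ is a gauge on $T_M^{\oplus n}$. By Lemma \ref{pull}, $h^*u$ is a gauge on $\C^m\times(\C^m)^{\oplus n}$. Fix $e\in(\C^m)^{\oplus n}$, and set
\[
\phi(z)=\exp\big(2\,h^*u(z,e)\big).
\]
This is a nonnegative psh function on $\C^m$. Since $u\le\log|\cdot|+C$, we have $\phi\le C_e|dh|^2$ almost everywhere.

Let $B_R=\{|z|<R\}$. The inner integrand in the definition of $T_h$ is a constant multiple of $|dh|^2\,dV$. Keeping only the range $R\le t\le2R$, we obtain for $R\ge1$
\[
\frac1{\Vol(B_R)}\int_{B_R}|dh|^2\,dV\le C\,\frac{T_h(2R)}{R^2}.
\]
If moreover $R\ge2|z|$, the ball of radius $R/2$ about $z$ lies in $B_R$. The sub-mean value inequality then gives $\phi(z)\le C_e'\,T_h(2R)/R^2$. By hypothesis, the right side tends to $0$ along a sequence $R\to\infty$. Hence $\phi\equiv0$ for every $e$, that is, $h^*u\equiv-\infty$. This is a contradiction, and \eqref{criterion} finishes the proof.
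\end{proof}

\subsection{Kato manifolds}

We prove a more general statement first.

\begin{prop}\label{contract}
Let $B\subset\C^m$ be a ball, with $m\ge2$. Let $F:B\to B$ be a holomorphic map of generic rank $m$ with relatively compact image, and let $z_0$ be its fixed point. Let $M$ be a compact complex manifold. Suppose that there is a meromorphic map $h:B\setminus\{z_0\}\dashrightarrow M$ of generic rank $\dim M$ with $h\circ F=h$. Then $M$ is mean curvature positive.
\end{prop}

\begin{proof}
The map $F$ is a strict contraction for the Kobayashi distance of $B$. So $z_0$ exists and is unique, and $F^j\to z_0$ uniformly on $B$. By Cauchy's estimates, $dF^j\to0$ at every point.

Suppose that $u$ is a gauge on $T_M^{\oplus n}$, where $n=\dim M$. Since $m\ge2$, the gauge $h^*u$ extends to a gauge $\tilde u$ on $T_B^{\oplus n}$. The relation $h\circ F=h$ gives $\tilde u\circ dF=\tilde u$ almost everywhere, hence everywhere. For any $e\in T_B^{\oplus n}$, the points $dF^j(e)$ converge to the zero vector over $z_0$, where $\tilde u=-\infty$. By upper semicontinuity,
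\[
\tilde u(e)=\lim_{j\to\infty}\tilde u\big(dF^j(e)\big)=-\infty .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kato}]
By Kato \cite{Ka}, every Kato manifold $M$ arises as follows. There are a proper modification $\pi:\hat B\to B$ of the unit ball of $\C^n$ at finitely many points, and a holomorphic embedding $\sigma$ of a neighbourhood of $\bar B$ into $\hat B$. Let $A$ be $\hat B\setminus\sigma(B)$ together with the outer boundary sphere. Then $M$ is obtained by identifying the two boundary spheres of $A$ through $\sigma\circ\pi$.

Put $F=\pi\circ\sigma$. This map has generic rank $n$ and relatively compact image. Let $z_0$ be its fixed point.

The associated infinite cyclic cover of $M$ is a chain of copies $A_j$ of $A$, $j\in\mathbb Z$, in which the outer boundary of $A_{j+1}$ is glued to the inner boundary of $A_j$. Let $U$ be the interior of $\bigcup_{j\ge0}A_j$. Let $\varpi:U\to M$ be the projection, and let $\tau:U\to U$ be the shift $A_j\to A_{j+1}$. The maps $F^j\circ\pi$ on $A_j$ glue to a holomorphic map $P:U\to B$, and $P\circ\tau=F\circ P$.

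If we fill the inner boundary of $A_0\cup\dots\cup A_{j-1}$ with a ball, then $P$ extends to a proper modification of $B$, obtained by performing the modification $\pi$ successively $j$ times. It sends the added ball onto $F^j(\bar B)$. Moreover, $P(A_i)\subset F^j(\bar B)$ for $i\ge j$. Since the sets $F^j(\bar B)$ shrink to $z_0$, the map $P$ is a proper modification over $B\setminus\{z_0\}$.

Hence $h=\varpi\circ P^{-1}$ is a meromorphic map of generic rank $n$ from $B\setminus\{z_0\}$ to $M$. From $\varpi\circ\tau=\varpi$ we get $h\circ F=h$. Now apply Proposition \ref{contract}.
\end{proof}

\subsection{A converse to the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{vanish}]
If $E$ is mean curvature positive, the induced metric on $(E^*)^{\otimes m}\otimes A$ has negative mean curvature for large $m$. Such a bundle has no nonzero holomorphic section, by the theorem of Kobayashi and Wu \cite{KW}.

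Suppose that $E$ is not mean curvature positive, and put $W=E^{\oplus(r+1)}$ with $r=\rank E$. Let $\xi$ be the dual of the tautological line subbundle on $\mathbf P(W)$. The gauge given by Proposition \ref{gauge} is a singular metric on $\xi$ with semipositive curvature current. So $\xi$ is pseudoeffective. A standard consequence of Nadel's vanishing theorem (see \cite[Chapter 6]{De}) is that there is then an ample line bundle $L$ on $\mathbf P(W)$ with
\[
H^0(\mathbf P(W),\xi^{\otimes j}\otimes L)\ne0\qquad\text{for all }j\ge0 .
\]
Write $L$ as the product of $\xi^{\otimes m_0}$, $m_0>0$, and the pullback of a line bundle $A$ on $M$. Then $H^0(M,S^mW^*\otimes A)\ne0$ for all $m\ge m_0$. Finally, $S^mW^*$ embeds in $(W^*)^{\otimes m}$, which is a direct sum of copies of $(E^*)^{\otimes m}$. Hence $H^0(M,(E^*)^{\otimes m}\otimes A)\ne0$ for all $m\ge m_0$.
\end{proof}

\end{document}
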